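\documentclass[prd]{revtex4}
\usepackage{amsmath,slashed}
\begin{document}

\title{THE TWO-GLUON AMPLITUDE IN $B\to PS$ DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider $B\to KS$ decays in which the isoscalar scalar meson $S$ is formed from two gluons. We calculate the hard spectator scattering amplitude for this mechanism at its first nonvanishing order, $\alpha_s^2$, for the charm loop and for the dipole operator ${\cal O}_{11}$. The kernels are exact in the charm mass and hold for arbitrary distribution amplitudes. We use them to estimate how a glueball component affects the strange quark content extracted from $B\to Kf_0(1500)$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

\noindent Three isoscalar scalars, $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$, lie in a region where the quark model has room for two and where lattice QCD places the lightest glueball \cite{lattice}. They are usually described as mixtures of a nonstrange $q\bar q$ state, an $s\bar s$ state and a glueball \cite{mixing}. LHCb has now observed all three in $B^+\to K^+\pi^+\pi^-$ \cite{lhcb}. The same analysis lowers the branching ratio of $B^+\to K_0^*(1430)^0\pi^+$ from about $45\times10^{-6}$ to $(7.35\pm0.50\pm0.81)\times10^{-6}$. To learn about the mixing from these rates one needs the production amplitude of each component, including the gluonic one.
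\bigskip

\noindent Delepine, Lucio, Mendoza and Ram\'{\i}rez \cite{dlmr} described $B\to PS$ decays with naive factorization, $SU(3)$ symmetry and the dipole operator ${\cal O}_{11}$. They obtained an upper limit of $0.34$ on the $s\bar s$ amplitude in the $f_0(1500)$. In their calculation only the $q\bar q$ components of the scalar are produced. The later QCD factorization (QCDF) analyses \cite{bbns,ccy} also use only quark distribution amplitudes. A pair of gluons, however, has the same twist as a $q\bar q$ pair.
\bigskip

\noindent Part of the gluonic amplitude is known. The $B\to$ glueball form factor, which enters when the kaon is emitted, was calculated in Ref.~\cite{wsl}. Emission of the glueball itself has been estimated with phenomenological amplitudes and effective couplings \cite{models}. The closest work is that of Beneke and Neubert on $B\to K\eta^{(\prime)}$ \cite{bn}. They showed that $b\to sgg$ with two collinear gluons is power suppressed at order $\alpha_s$, and that singlet spectator scattering is not. They calculated the latter for the quark components and omitted the two-gluon distribution amplitude. Beneke and J\"ager \cite{bj} completed the $\alpha_s^2$ spectator kernels for nonsinglet mesons, but left out the contractions in which the emitted meson is made of gluons.
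\bigskip

\noindent The purpose of this work is to calculate these contractions for a scalar meson, for the charm current--current operators and for ${\cal O}_{11}$. This requires the $b\to sggg$ amplitude, at one loop in the first case and at tree level in the second. To our knowledge neither kernel has been given before. We obtain the loop by treating the two gluons of the meson as a plane wave, a method taken from strong field QED \cite{qed} and its Yang--Mills extension \cite{adamo}. The two-gluon triangle \cite{simma} and the abelian part of the box \cite{noritzsch} are known. The nonabelian box and the complete gauge invariant kernels are what we add.

\section{BRANCHING RATIOS AND MIXING}

\noindent Our main result is Eq.~(\ref{main}), with the kernels (\ref{K1}) and (\ref{Kg}). Its numerical consequences are collected in Table~\ref{tab1}, and the derivation is in the appendix. We work at leading power in $1/m_b$ and neglect $V_{ub}V_{us}^*$. Up to a phase the decay amplitude is $G_FV_{cb}V_{cs}^*{\cal A}/\sqrt2$, so that
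\begin{equation}
{\cal B}={\tau_BG_F^2|V_{cb}V_{cs}|^2|{\bf p}|\over16\pi m_B^2}\,|{\cal A}|^2\simeq9.3\times10^{-4}\,|{\cal A}/{\rm GeV}^3|^2
\end{equation}
for a charged $B$ and $m_S=1.5$ GeV. We write $\bar x=1-x$, $N=3$ and $C_F=4/3$. With $n^2=0$ and Wilson lines understood, the distribution amplitudes of the scalar are
\begin{align}
\langle S(q)|\bar\psi(n)\slashed n\psi(0)|0\rangle&=q\cdot n\int_0^1dx\,e^{ixq\cdot n}\,\Phi_\psi(x),\nonumber\\
\langle S(q)|G^a_{n\mu}(n)G^{a\mu}{}_{n}(0)|0\rangle&=(q\cdot n)^2\int_0^1dx\,e^{ixq\cdot n}\,\Phi_g(x).\label{DA}
\end{align}
Under $x\leftrightarrow\bar x$, $\Phi_\psi$ is odd and $\Phi_g$ is even. We need the moments
\begin{equation}
f_g=\int dx\,\Phi_g,\qquad f_q=\sum_\psi\int dx\,(x-\tfrac12)\Phi_\psi,\qquad I_S=\sum_\psi\int dx\,{x-\bar x\over x\bar x}\,\Phi_\psi ,
\end{equation}
where $\psi=u,d,s$. The first two are matrix elements of the energy--momentum tensor. Its conservation gives $f_g+f_q=-\langle S|T^\mu{}_\mu|0\rangle/3m_S^2$. Thus the gluon amplitude of a scalar, unlike that of the $\eta'$, survives at large scales.
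\bigskip

\noindent The singlet spectator amplitude, to be added to the QCDF amplitudes of Ref.~\cite{ccy}, is
\begin{equation}
{\cal A}={\alpha_s^2\over16N^2}{f_Bf_Km_B\over\lambda_B}\int_0^1dy\,{\phi_K(y)\over\bar y}\left\{\int_0^1dx\,{\Phi_g(x)\over x\bar x}\Big[C_1K_1+C_2K_2+C_gK_g\Big]+2C_FI_S\,P(y)\right\}.\label{main}
\end{equation}
Here $\phi_K$ is the twist-2 kaon amplitude, $1/\lambda_B$ is the inverse moment of the $B$ meson amplitude, and $C_g=C_{11}/2$ in the notation of Ref.~\cite{dlmr}. The last term is the scalar analogue of the result of Ref.~\cite{bn}. It contains the known penguin function \cite{bbns}
\begin{equation}
P(y)=C_1\left[{2\over3}+4\int_0^1dt\,\zeta\ln{m_c^2-\zeta\bar ym_b^2-i0\over\mu^2}\right]-{2C_g\over\bar y},\qquad\zeta=t\bar t .
\end{equation}
The new kernels for the charm loop are
\begin{align}
K_1&=-2Y-N\,{1+y\over2y}\,\big[F_V(xz)+F_V(\bar xz)\big]+\Big(2C_F-{N\over2}\Big)K_2,\nonumber\\
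K_2&={\bar y\over y}\,\big[F_A(xz)+F_A(\bar xz)\big],\qquad z={\bar ym_b^2\over m_c^2}+i0,\label{K1}
\end{align}
and the one for the dipole operator is
\begin{equation}
K_g={2x\over\bar y}\left[{N-2\bar yC_F\over\bar x}+{Ny+2\bar yC_F\over1-xy}\right]+(x\leftrightarrow\bar x).\label{Kg}
\end{equation}
The loop functions are single integrals of logarithms:
\begin{align}
F_A(z)&=\int_0^1dt\,h_1(\zeta z),\qquad F_V(z)=\int_0^1dt\,(1-4\zeta)\,h_1(\zeta z),\nonumber\\
Y&=\int_0^1{dt\over\zeta}\,(C_F-N\zeta)\Big[(1-2\zeta)H_1(\zeta z)-H_2(\zeta z)\Big],\nonumber\\
H_1(w)&=h_1(xw)+h_1(\bar xw)+\big[2h_1-2h_0+{\cal D}(h_0-3h_1+2h_2)\big](w),\nonumber\\
H_2(w)&=2\big[h_1-{\cal D}(h_1-h_2)\big](w).\label{loopfun}
\end{align}
Here $h_a(w)=\sum_{n\ge1}w^n/(n+a)$, that is, $h_0=-\ln(1-w)$, $h_1=h_0/w-1$ and $h_2=h_1/w-1/2$. The operation ${\cal D}$ is
\begin{equation}
({\cal D}h)(w)={h(w)-x^2h(xw)-\bar x^2h(\bar xw)\over x\bar x}.
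\end{equation}

\noindent For $\Phi_g\sim(x\bar x)^2$ and $\phi_K\sim y\bar y$ at the end points, the charm contribution to Eq.~(\ref{main}) is finite. The dipole contribution diverges logarithmically as $\bar y\to0$, where the braces approach $4C_gJ_S/\bar y$ with
\begin{equation}
J_S=N\int_0^1dx\,{x^2+\bar x^2\over(x\bar x)^2}\,\Phi_g(x)-C_FI_S .\label{JS}
\end{equation}
Beneke and Neubert identified this region as a soft contribution of order $\alpha_s$, proportional to a nonlocal $B\to K$ form factor \cite{bn}. We show in the appendix that the quark and gluon poles come from the same one-gluon weak vertex. Their form factor therefore multiplies $J_S$ for every isoscalar scalar. For the asymptotic shapes
\begin{equation}
\Phi_g=30f_g(x\bar x)^2,\qquad\sum_\psi\Phi_\psi=60f_q\,x\bar x(x-\bar x),
\end{equation}
one finds $J_S=20(Nf_g-C_Ff_q)$. The gluons enter with $9/4$ times the weight of the quarks and with the opposite sign.
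\bigskip

\noindent We now take a pure glueball with asymptotic $\Phi_g$, and $\phi_K=6y\bar y$. Then
\begin{equation}
{\cal A}_G={\alpha_s^2\over16N^2}{f_Bf_Km_B\over\lambda_B}\,f_g\,\bar K,\qquad\bar K=C_1\bar K_1+C_2\bar K_2+C_g\bar K_g .
\end{equation}
With $X=\int_0^1dy/\bar y$ and $m_b^2/m_c^2=10$, the appendix gives
\begin{equation}
\bar K_1=-2.6+38.3\,i,\qquad\bar K_2=13.0+12.1\,i,\qquad\bar K_g=1440X-2680 .\label{num}
\end{equation}
The exact charm mass dependence matters. The leading logarithm alone would give $\bar K_1=80C_F\ln(m_b^2/m_c^2)\simeq246$, which is six times too large in modulus and has no phase.
\bigskip

\noindent What follows is an estimate. We model the soft region in the usual way \cite{bbns}, by $X=(1+\varrho)\ln(m_B/0.5\,{\rm GeV})$ with complex $|\varrho|\le1$. The inputs are $C_1=1.08$, $C_2=-0.19$, $C_g=-0.15$, $f_B=0.19$ GeV, $f_K=0.156$ GeV and $\lambda_B=0.35$ GeV. We set $\alpha_s^2=0.075$, the product of the couplings at the hard and hard-collinear scales. We take $|f_g|=0.12$ GeV, within the range $0.10$--$0.13$ GeV quoted in Ref.~\cite{wsl}.

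\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Contribution&$\bar K$&$|{\cal A}|$ [$10^{-3}$ GeV$^3$]&${\cal B}$ [$10^{-6}$]\\ \hline
Charm loop&$-5+39\,i$&1.1&0.001\\
${\cal O}_{11}$, $\varrho=0$&$-107$&3.0&0.008\\
Sum, $\varrho=0$&$-112+39\,i$&3.3&0.01\\
Sum, largest for $|\varrho|\le1$&$|\bar K|=628$&18&0.3\\ \hline
$B^+\to K^+f_0(1500)$, data&&66&4.1\\ \hline
\end{tabular}
\end{center}
\caption{Spectator emission of a pure glueball. The last line combines the LHCb fit fraction $(1.86\pm0.32)\%$ \cite{lhcb} with ${\cal B}(B^+\to K^+\pi^+\pi^-)\simeq51\times10^{-6}$ and ${\cal B}(f_0(1500)\to\pi^+\pi^-)\simeq0.23$ \cite{pdg}.}
\label{tab1}
\end{table}

\noindent Let $U_s$ and $U_G$ be the $s\bar s$ and glueball amplitudes in the $f_0(1500)$. As in the inequality of Ref.~\cite{dlmr}, we neglect the nonstrange component, so the decay amplitude is $U_s{\cal A}_s+U_G{\cal A}_G$. We fix ${\cal A}_s$ by $SU(3)$ from the new $K_0^*(1430)\pi$ rate. With $F^{BK}/F^{B\pi}=1.22$ this gives $|{\cal A}_s|\simeq0.11$ GeV$^3$. The triangle inequality and Table~\ref{tab1} then give
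\begin{equation}
\big|\,|U_s|-0.6\,\big|\le\kappa_G\,|U_G|,\qquad\kappa_G=\left|{{\cal A}_G\over{\cal A}_s}\right|\simeq\begin{cases}0.03,&\varrho=0,\\0.16,&\text{largest for }|\varrho|\le1,\end{cases}\label{mix}
\end{equation}
before experimental, parametric and $SU(3)$ errors. The change from $0.34$ to $0.6$ comes from the new data. Our calculation supplies $\kappa_G$, which was implicitly zero in Ref.~\cite{dlmr}.

\section{SUMMARY}

\noindent We have calculated the emission of a scalar meson from two gluons in $B\to KS$ spectator scattering. Our conclusions are the following:

\begin{itemize}
\item The $\alpha_s^2$ kernels of the charm operators and of ${\cal O}_{11}$ are given by Eqs.~(\ref{K1}) and (\ref{Kg}), for any $m_c/m_b$ and any distribution amplitudes.

\item The charm loop is finite and scheme independent. For asymptotic amplitudes and physical masses it is almost purely imaginary, and its leading logarithm is a poor approximation.

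\item The soft part of the dipole contribution depends on the scalar only through $J_S$, Eq.~(\ref{JS}).

\item In the standard end point model, this mechanism gives a pure glueball about $5\%$, and at most about $27\%$, of the observed $Kf_0(1500)$ amplitude.

\item This is not the whole gluonic amplitude. We have not calculated the $\alpha_s^2$ gluon kernel that multiplies the $B\to K$ form factor, which needs two loops. We have also omitted the loops of the small four-quark penguin operators and the twist-3 kaon amplitudes, and the soft form factor remains unknown. Table~\ref{tab1} and Eq.~(\ref{mix}) estimate one mechanism and do not bound the total.
\end{itemize}

\appendix*
\section{EVALUATION OF THE KERNELS}

\subsection{Notation and normalization}

\noindent With $L,R=1\mp\gamma_5$ and $iD=i\partial+gA$, the relevant Hamiltonian is $(G_F/\sqrt2)V_{cb}V_{cs}^*(C_1{\cal O}_1+C_2{\cal O}_2+C_g{\cal O}_g)$, where \cite{bbns}
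\begin{equation}
{\cal O}_1=(\bar s_ic_i)_L(\bar c_jb_j)_L,\qquad{\cal O}_2=(\bar s_ic_j)_L(\bar c_jb_i)_L,\qquad{\cal O}_g=-{gm_b\over8\pi^2}\,\bar s\,\sigma_{\mu\nu}G^{\mu\nu}R\,b .
\end{equation}
Put $M=m_b$ and $m=m_c$. The hard process is
\[
b(q+p')\to s(yp')\,g_3(\bar yp')\,g_1(xq)\,g_2(\bar xq),\qquad q^2=p'^2=0,\qquad2q\cdot p'=M^2 .
\]
Gluons 1 and 2 form the scalar and gluon 3 is absorbed by the spectator. All polarizations are transverse to $q$ and $p'$, and $q$ points along the third axis.

We write $a=gA$, $\Pi=i\partial+a$ and $F_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$. The gluons are waves $a_1,a_2,a_3$ with incoming momenta $k_1=-xq$, $k_2=-\bar xq$ and $k_3=-\bar yp'$. A string of subscripts denotes the part of a quantity that is linear in each of the listed gluons. Lorentz indices $\alpha,\beta$ are longitudinal and $i,j$ transverse, with $a^ib_i=-{\bf a}\cdot{\bf b}$.

An arrow denotes the sum over the common polarization and the common color $c$ of gluons 1 and 2. Define $\Gamma_{13}=[a_1^i,a_{3i}]$, and likewise $\Gamma_{23}$. From $T^cT^aT^c=(C_F-N/2)T^a$ and $\gamma^i\gamma_j\gamma_i=0$ we have
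\begin{gather}
[a_1^\mu,a_2^\nu]\to0,\qquad\slashed a_1\slashed a_2\to-2g^2C_F,\qquad\slashed a_1\slashed a_3\slashed a_2\to0,\nonumber\\
\Gamma_{23}\slashed a_1\to{g^2N\over2}\slashed a_3,\qquad\slashed a_1\Gamma_{23}\to-{g^2N\over2}\slashed a_3,\qquad[\Gamma_{13},a_2]\to g^2Na_3 .\label{sums}
\end{gather}
We define each kernel by
\begin{equation}
\langle{\cal O}\rangle\to{g^2\over8\pi^2}\,K\,U,\qquad U=\bar u_s\slashed a_3Lu_b .
\end{equation}
By Eq.~(\ref{DA}), the light-cone gauge projector on two gluon fields is $\delta^{ab}g_\perp^{\mu\nu}\Phi_g/[2(N^2-1)x\bar x]$. Including $1/2$ for identical gluons, the $b\to sgS$ vertex is ${\cal T}(y)\,U$ with
\begin{equation}
{\cal T}=-{\alpha_s\over16\pi NC_F}\int dx\,{\Phi_g\over x\bar x}\,K .\label{Tg}
\end{equation}

The absorption of gluon 3 by the spectator is the same for every ${\cal T}$ \cite{bj}, so we can normalize it with a known case. Attach gluon 3 to an emitted quark pair of one flavor, and use the projector $\slashed q\,\Phi_\psi/4N$:
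\begin{equation}
\bar\psi\gamma_jT^b\psi={1\over\bar yM^2}\,\bar u\left[{\slashed a_3\slashed k_3\gamma_jT^b\over x}-{T^b\gamma_j\slashed k_3\slashed a_3\over\bar x}\right]v,\qquad T^b\langle\bar\psi\gamma_jT^b\psi\rangle=-{I_S\over4N}\,a_{3j}.\label{pair}
\end{equation}
An operator like ${\cal O}_1$, with $\psi$ in place of $c$, thus has ${\cal T}=-I_S/2N=-N^{-1}\int dx\,\Phi_\psi/\bar x$. Its spectator amplitude is \cite{bbns}
\[
{\pi\alpha_sC_F\over N^2}\,{f_Bf_Km_B\over\lambda_B}\int dx\,{\Phi_\psi\over\bar x}\int dy\,{\phi_K\over\bar y}.
\]
Hence, in general,
\begin{equation}
{\cal A}=-{\pi\alpha_sC_F\over N}{f_Bf_Km_B\over\lambda_B}\int dy\,{\phi_K\over\bar y}\,{\cal T}(y).\label{norm}
\end{equation}
Equations (\ref{Tg}) and (\ref{norm}) give the gluon term of Eq.~(\ref{main}). For the quark term, the current (\ref{pair}) generates the transverse field $a'=-g^2I_Sa_3/(4N\bar yM^2)$. The weak vertex for this field is $(\bar yM^2/8\pi^2)P(y)\,\bar u_s\slashed a'Lu_b$. So ${\cal T}=-\alpha_sI_SP/8\pi N$, which gives the last term of Eq.~(\ref{main}).

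\subsection{The dipole operator}

\noindent We have ${\cal O}_g=-(M/8\pi^2)\,\bar s{\cal F}Rb$ with ${\cal F}=\gamma^\mu\gamma^\nu F_{\mu\nu}$. The tree amplitude is this operator evaluated on the iterative solution of the field equations. At second order $[\Pi^\mu,F_{\mu\nu}]=0$ gives $a_{12}\to0$ and
\begin{equation}
a_{13}^\alpha={(k_3-k_1)^\alpha+\xi(k_3+k_1)^\alpha\over x\bar yM^2}\,\Gamma_{13},
\end{equation}
where $\xi$ is a gauge parameter. At third order the field is transverse:
\begin{align}
\bar yM^2a_{123,j}&=-\Big\{(k_1+2k_2+k_3)^\alpha[a_{13\alpha},a_{2j}]+(1\leftrightarrow2)\Big\}-\sum_{\rm perms}[a^i,[a_i,a_j]]\nonumber\\
&\to-g^2N\left[{\xi+\bar x\over x}+{\xi+x\over\bar x}-2\right]a_{3j}.
\end{align}
The first order quark waves are
\begin{equation}
b_{1,2}=-{\slashed q\,\slashed a_{1,2}u_b\over M^2},\qquad b_3=-{\slashed p'\slashed a_3u_b\over M^2},\qquad\bar s_{1,2}=-{\bar u_s\slashed a_{1,2}\,\slashed q\over yM^2},\qquad\bar s_3=-{\bar u_s\slashed a_3\,\slashed q\over M^2}.\label{waves}
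\end{equation}
The last one needs care because its propagator is on shell. Give the $s$ quark and gluon 3 a relative transverse momentum $l$. The propagator becomes $(\slashed p'+\delta\slashed q)/(\delta M^2)$ with $\delta=O(l^2)$. With the emission vertex, the $\slashed p'$ part is $O(l/\delta)$, and it multiplies the $b\to sg_1g_2$ amplitude. That amplitude vanishes at $\delta=0$, because ${\cal F}_{12}\to0$ and ${\cal F}_1=-2x\slashed q\slashed a_1$ gives $\bar s_2{\cal F}_1={\cal F}_1Rb_2=0$. The product is $O(l)$, so only the $\slashed q$ part remains.

We sort the terms by the gluons contained in ${\cal F}$. Several vanish:

\begin{itemize}
\item Since ${\cal F}_3\propto\slashed p'\slashed a_3$ and $\bar s_{12}\propto\bar u_s$, both $\bar u_s{\cal F}_3$ and $\bar s_{12}{\cal F}_3$ are zero. Also $\bar s_1{\cal F}_3Rb_2\propto\slashed a_1\slashed a_3\slashed a_2\to0$.

\item We have ${\cal F}_{13}=g^2[T^c,T^a]\{2\epsilon_1\cdot\epsilon_3[\slashed q,\slashed p']/M^2+[\slashed\epsilon_1,\slashed\epsilon_3]\}$. Then $\slashed q{\cal F}_{13}\propto\slashed q\slashed\epsilon_3\slashed\epsilon_1$ and ${\cal F}_{13}\slashed q\propto\slashed\epsilon_1\slashed\epsilon_3\slashed q$. Therefore $\bar s_2{\cal F}_{13}\to0$ and ${\cal F}_{13}Rb_2\to0$.

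\item The terms $\bar s_2{\cal F}_1Rb_3$ and $\bar s_3{\cal F}_1Rb_2$ contain $\slashed q\slashed q=0$.
\end{itemize}

\noindent The remaining terms need
\begin{align}
{\cal F}_{123}&=2(\slashed k_1+\slashed k_2+\slashed k_3)\slashed a_{123}+2\gamma^\alpha\gamma^j\big([a_{13\alpha},a_{2j}]+[a_{23\alpha},a_{1j}]\big),\nonumber\\
\bar s_{23}&=-\bar u_s\slashed q\left[{\slashed a_2\slashed a_3\over y}+\slashed a_3\slashed a_2+{1-\xi\over\bar y}\Gamma_{23}\right]{\slashed p'+\bar x\slashed q\over\bar xM^4},\nonumber\\
b_{23}&={x\slashed q+y\slashed p'+M\over(1-xy)M^4}\left[\slashed p'\Big(\slashed a_2\slashed a_3-{1+\xi\over\bar x}\Gamma_{23}\Big)+\slashed q\Big(\slashed a_3\slashed a_2+{1-\xi\over\bar y}\Gamma_{23}\Big)\right]u_b .
\end{align}
Use Eq.~(\ref{sums}), $\bar u_s\slashed p'=0$ and $Mu_b=(\slashed q+\slashed p')u_b$. In units of $g^2\bar u_s\slashed q\slashed a_3Ru_b/M^2=-g^2U/M$ the result is
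\begin{align}
\bar u_s{\cal F}_{123}Ru_b&\to{2N(1+\xi)\over\bar y}\,{x\over\bar x}+(x\leftrightarrow\bar x),\nonumber\\
\bar s_{23}{\cal F}_1Ru_b&\to{2x\over\bar x}\left[-2C_F+{(1-\xi)N\over2\bar y}\right],\nonumber\\
\bar u_s{\cal F}_1Rb_{23}&\to{2x\over1-xy}\left[2C_F-{N\over2}\Big({1+\xi\over\bar x}-{(1-\xi)y\over\bar y}\Big)\right].\label{three}
\end{align}
The last two lines must be supplemented by $x\leftrightarrow\bar x$. Since $\bar y+\bar xy=1-xy$, the parameter $\xi$ cancels in the sum. Setting $\xi=-1$ gives Eq.~(\ref{Kg}).

For $\xi=1$ only the first line has a pole at $\bar y=0$, and it comes entirely from $a_{123}$. In that gauge the operator emits one transverse gluon, which turns into the meson, exactly as with the field $a'$ above. Adding the two poles gives Eq.~(\ref{JS}).

\subsection{The charm loop}

\noindent After a Fierz transformation, ${\cal O}_1$ becomes $\bar s\slashed{\cal J}Lb$. Here ${\cal J}^\mu_{ij}=\langle\bar c_j\gamma^\mu Lc_i\rangle$ is the color matrix of the current induced by the gluon field. For ${\cal O}_2$ one takes its color trace. The ultraviolet divergence and the scheme dependent constant multiply $D^\nu G_{\nu\mu}$, which is zero on our solution. The current vanishes for a single on-shell gluon and for a plane wave, so only ${\cal J}_{13}$, ${\cal J}_{23}$ and ${\cal J}_{123}$ occur.

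For fixed color $c$, gluons 1 and 2 form an abelian plane wave $\boldsymbol\varphi(\tau)T^c$, where $\tau=q\cdot r$ and $r$ is the position. Diagonalize $T^c$. One element of ${\cal J}$ then involves a quark of charge $e$, an antiquark of charge $-e'$, and gluon 3 with charge $e-e'$. The sum over $c$ gives
\begin{equation}
e^2,\ e'^2\to C_F,\qquad ee'\to C_F-{N\over2}.\label{charges}
\end{equation}

In the gauge $q\cdot A=0$ the exact solutions in the wave are free light-front wave functions, with the transverse momentum shifted by the charge times $\boldsymbol\varphi(\tau)$ \cite{adamo}. Let the quark carry the fraction $t$ of $q\cdot k_3$. The relative transverse momentum of the pair is
\begin{equation}
\boldsymbol\kappa={\bf l}+\boldsymbol\beta(\tau),\qquad\boldsymbol\beta=(\bar te+te')\boldsymbol\varphi,\qquad(\bar te+te')^2\to C_F-N\zeta .
\end{equation}
A plane wave creates no pairs, so the response to gluon 3 is saturated by one pair. With the phase of gluon 3 divided out, it is
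\begin{equation}
{\cal J}^\mu=\int{dt\,d^2l\over16\pi^3\zeta}\int_0^\infty{i\,d\sigma\over2q\cdot k_3}\exp\left[-i\int_{\tau-\sigma}^\tau d\tau'\,{\boldsymbol\kappa^2+m^2\over2\zeta\,q\cdot k_3}\right]\sum_{\rm spins}[\bar v_c\gamma^\mu Lu_c]_\tau\,[\bar u_c\slashed a_3v_c]_{\tau-\sigma},\label{resp}
\end{equation}
up to contact terms at $\sigma=0$. We evaluate this for $q\cdot k_3>0$ and continue in $s_1=2k_1\cdot k_3=xzm^2$ and $s_2=2k_2\cdot k_3=\bar xzm^2$.

The contact terms are fixed as follows. They are rational in $s_1$ and $s_2$, with possible poles only at $s_1=0$, $s_2=0$ or $s_1+s_2=0$. The form factors of the full current are analytic at $s_1=s_2=0$ and vanish there, because a heavy quark decouples. By power counting they grow at most logarithmically. The $\boldsymbol\varphi$ dependent terms found below have all these properties. The difference is therefore a polynomial which is bounded by logarithms and vanishes at the origin, so it is zero.

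Decompose ${\cal J}^\mu=\hat J^i\epsilon^{i\mu}(k)+j\,k^\mu+j'q^\mu$. Here $k(\tau)$ is the on-shell momentum of gluon 3 in the wave, with ${\bf k}_\perp=(e-e')\boldsymbol\varphi$, and $\epsilon^i(k)$ are its polarization vectors. Write $\boldsymbol\kappa'=\boldsymbol\kappa(\tau-\sigma)$. With light-front spinors \cite{lb}, the spin sums in Eq.~(\ref{resp}) are
\begin{align}
\hat J^i:&\quad-{2\over\zeta}\Big[\delta^{ij}(\boldsymbol\kappa\cdot\boldsymbol\kappa'+m^2)+(1-2t)^2\kappa^i\kappa'^j-\kappa^j\kappa'^i\Big]a_3^j,\nonumber\\
j:&\quad4\Big[(2t-1)\,\boldsymbol\kappa'\cdot{\bf a}_3-i\varepsilon^{ij}\kappa'^ia_3^j\Big],
\end{align}
with $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\varepsilon^{12}=1$. The axial part of $\hat J^i$ drops out of the color sum by charge conjugation.

Let $\langle\cdot\rangle$ be the average over $[\tau-\sigma,\tau]$, and set
\[
\lambda={\sigma\over2\zeta\,q\cdot k_3},\qquad\boldsymbol\Delta=\boldsymbol\beta(\tau)-\langle\boldsymbol\beta\rangle,\qquad\boldsymbol\Delta'=\boldsymbol\beta(\tau-\sigma)-\langle\boldsymbol\beta\rangle,\qquad D=\langle\boldsymbol\beta^2\rangle-\langle\boldsymbol\beta\rangle^2 .
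\]
The ${\bf l}$ integral is Gaussian. The polarization sum replaces $\Delta^i\Delta'^j$ by $\delta^{ij}\boldsymbol\Delta\cdot\boldsymbol\Delta'/2$. To first and second order in the wave, respectively,
\begin{align}
j&={1\over4\pi^2}\int dt\int_0^\infty{d\lambda\over\lambda}\,e^{-i\lambda m^2}\Big[(2t-1)\boldsymbol\Delta'\cdot{\bf a}_3-i\varepsilon^{ij}\Delta'^ia_3^j\Big],\label{jlong}\\
\hat J^i&=-{a_3^i\over8\pi^2}\int{dt\over\zeta}\int_0^\infty{d\lambda\over\lambda}\,e^{-i\lambda m^2}\Big[(1-2\zeta)(\boldsymbol\Delta\cdot\boldsymbol\Delta'-D)-i\lambda m^2D\Big].\label{jtrans}
\end{align}
Define $\eta=i\lambda m^2\zeta z$ and $E(\eta)=(e^\eta-1)/\eta$. Then
\begin{equation}
\int_0^\infty{d\lambda\over\lambda}\,e^{-i\lambda m^2}\eta^n=(n-1)!\,(\zeta z)^n .\label{lam}
\end{equation}

For gluon 1 alone, $\boldsymbol\Delta'=\boldsymbol\beta_1[e^{x\eta}-E(x\eta)]$, and the bracket integrates to $h_1(x\zeta z)$. Inserting $\bar te+te'=\frac12(e+e')-\frac12(2t-1)(e-e')$ in Eq.~(\ref{jlong}) gives
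\begin{equation}
{\cal J}_{13}^\alpha={1\over8\pi^2}\Big[F_V(xz)\,\Gamma_{13}\,(k_3-k_1)^\alpha-iF_A(xz)\,\varepsilon^{ij}\{a_1^i,a_3^j\}\,(k_3+k_1)^\alpha\Big].\label{J13}
\end{equation}
The components along $k_1$ follow from current conservation for the vector part and from Bose symmetry for the axial part.

In Eq.~(\ref{jtrans}) we need the coefficients of $\boldsymbol\beta_1\cdot\boldsymbol\beta_2$. With $p_n=(1-x^{n+2}-\bar x^{n+2})/x\bar x$ they are
\begin{align}
D:&\quad2\big[E(\eta)-E(x\eta)E(\bar x\eta)\big]=2\sum_{n\ge1}\eta^n\left[{1\over(n+1)!}-{p_n\over(n+2)!}\right],\nonumber\\
\boldsymbol\Delta\cdot\boldsymbol\Delta':&\quad[1-E(x\eta)][e^{\bar x\eta}-E(\bar x\eta)]+(x\leftrightarrow\bar x)=\sum_{n\ge1}n\eta^n\left[{x^n+\bar x^n\over(n+1)!}-{p_n\over(n+2)!}\right].
\end{align}
By Eq.~(\ref{lam}), $\boldsymbol\Delta\cdot\boldsymbol\Delta'-D$ and $i\lambda m^2D$ integrate, respectively, to
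\begin{align}
H_1(w)&=\sum_{n\ge1}w^n\left[{x^n+\bar x^n\over n+1}-{2\over n(n+1)}+{(2-n)\,p_n\over n(n+1)(n+2)}\right],\nonumber\\
H_2(w)&=\sum_{n\ge1}w^n\left[{2\over n+1}-{2p_n\over(n+1)(n+2)}\right],\label{series}
\end{align}
at $w=\zeta z$. Partial fractions turn these series into Eq.~(\ref{loopfun}), which continues them above threshold.

The transverse current is $\hat J^i+jk_\perp^i$. In the first term $\boldsymbol\beta_1\cdot\boldsymbol\beta_2\to2g^2(C_F-N\zeta)$. In the second, $(e-e')^2\to N$ for the vector part and $e^2-e'^2\to0$ for the axial part. Hence
\begin{equation}
{\cal J}_{123}^i\to-{g^2\over8\pi^2}\Big\{2Y+N\big[F_V(xz)+F_V(\bar xz)\big]\Big\}\,a_3^i .\label{J123}
\end{equation}

The complete matrix element of ${\cal O}_1$ is
\begin{equation}
\bar u_s\slashed{\cal J}_{123}Lu_b+\Big[\bar s_2\slashed{\cal J}_{13}Lu_b+\bar u_s\slashed{\cal J}_{13}Lb_2+(1\leftrightarrow2)\Big].
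\end{equation}
The term with $b_2$ vanishes because $\bar u_s\slashed p'=0$ and $\slashed qb_2=0$. From Eq.~(\ref{waves}), $\bar s_2\slashed k_1=0$ and $\bar s_2\slashed k_3=(\bar y/y)\bar u_s\slashed a_2$. We also use
\[
i\varepsilon^{ij}\bar u_s\gamma^iL=-\bar u_s\gamma^jL,\qquad T^c\{T^c,T^a\}=\Big(2C_F-{N\over2}\Big)T^a .
\]
This gives
\begin{equation}
\bar s_2\slashed{\cal J}_{13}Lu_b\to{g^2\over8\pi^2}\,{\bar y\over y}\left[\Big(2C_F-{N\over2}\Big)F_A(xz)-{N\over2}F_V(xz)\right]U .
\end{equation}
Adding $x\leftrightarrow\bar x$ and Eq.~(\ref{J123}) yields $K_1$. For ${\cal O}_2$ only the axial part of Eq.~(\ref{J13}) has a color trace, and $T^c\,{\rm tr}\{T^c,T^a\}=T^a$. This yields $K_2$ and completes the derivation of Eq.~(\ref{K1}).

\subsection{Checks of the loop}

\noindent {\it Nonabelian part.} At order $1/m^2$ the vector current must come from the operator ${\rm tr}\,G^3$, so ${\cal J}_\nu=c\,[\Pi^\mu,[F_{\mu\rho},F^\rho{}_\nu]]$. On our fields this gives
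\[
{\cal J}_{13}=-{c\,s_1\over2}\,\Gamma_{13}\,(k_3-k_1),\qquad{\cal J}_{123}\to{c\,g^2N\over2}\,(s_1+s_2)\,a_3 .
\]
Since $F_V(z)=z/60+O(z^2)$ and $Y=O(z^2)$, Eqs.~(\ref{J13}) and (\ref{J123}) both agree with this for the single value $c=-1/(240\pi^2m^2)$.

{\it Heavy quark limit.} Let $Y_F$ be the coefficient of $C_F$ in $Y$. Equation (\ref{series}) gives $Y_F=-\frac{11}{90}x\bar xz^2+O(z^3)$. This is the polarization average of the Euler--Heisenberg result, whose two modes have weights 4 and 7.

{\it Light quark limit.} The large $z$ behavior follows from the residue at $n=0$ in the Mellin--Barnes form of the series. With $\Lambda=\ln(-z)$,
\begin{equation}
{Y_F\over x\bar x}\simeq{\ln x\over\bar x^2}\,(2\Lambda-4+\ln x)-{2\ln x\over x\bar x}+(x\leftrightarrow\bar x).
\end{equation}
For $m\to\mu$ this reproduces the $\overline{\rm MS}$ gluon coefficient function of deeply virtual Compton scattering \cite{dvcs}, finite part included, up to its overall normalization. To test the normalization, insert the logarithm in Eq.~(\ref{Tg}) with asymptotic $\Phi_g$. The result equals the tree vertex $-I_S/2N$ for a charm pair with $f_q=(\alpha_s/6\pi)\Lambda f_g$, as the evolution of the energy--momentum tensor requires.

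\subsection{Asymptotic distribution amplitudes}

\noindent The averages in Eq.~(\ref{num}) are $\bar K_a=\int dy\,6y\int dx\,30x\bar x\,K_a$. For the dipole kernel we use
\[
{y\bar x\over\bar y(1-xy)}={1\over\bar y}-{1\over1-xy},\qquad\iint dx\,dy\,{x^2y\over1-xy}={1\over2},\qquad\iint dx\,dy\,{x^2\bar xy\over1-xy}={1\over12}.
\]
This gives $\bar K_g=480NX-840N-120C_F$.

For the loop we integrate Eq.~(\ref{series}) term by term, with
\begin{gather*}
B_n=\int dt\,\zeta^n={(n!)^2\over(2n+1)!},\qquad\int dy\,6y\bar y^n={6\over(n+1)(n+2)},\\
\int dx\,30x\bar x\,(x^n+\bar x^n)={60\over(n+2)(n+3)},\qquad\int dx\,30x\bar x\,p_n={30(n+1)\over n+3}.
\end{gather*}
Let $\rho=M^2/m^2$, $\sigma_a=\sum_{n\ge1}B_n\rho^n/(n+a)$ and $\sigma_a'=\sum_{n\ge1}B_n\rho^n/(n+a)^2$. For $N=3$, partial fractions give
\begin{align}
\bar K_1&=-{320\over3}\sigma_0-2270\,\sigma_1+5280\,\sigma_{3/2}-2840\,\sigma_2-{190\over3}\sigma_3+860\,\sigma_1'-1080\,\sigma_2',\nonumber\\
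\bar K_2&=180\,(\sigma_1-\sigma_3)-360\,\sigma_2' .\label{Kbar}
\end{align}
With $z=4\sin^2\vartheta$ one has $\sum_{n\ge0}B_nz^n=2\vartheta/\sin2\vartheta$, and so
\begin{equation}
\{\sigma_a,\ \sigma_a'\}=\rho^{-a}\int_0^\rho dz\,z^{a-1}\Big\{1,\ \ln{\rho\over z}\Big\}\left({2\vartheta\over\sin2\vartheta}-1\right).
\end{equation}
These integrals are elementary, apart from
\[
\int_0^\vartheta d\vartheta'\,\vartheta'^2\cot\vartheta'=\vartheta^2\ln(1-e^{2i\vartheta})-{i\vartheta^3\over3}-i\vartheta\,{\rm Li}_2(e^{2i\vartheta})+{{\rm Li}_3(e^{2i\vartheta})-{\rm Li}_3(1)\over2}.
\]
For $\rho=10$ the upper limit is $\vartheta=\pi/2+1.031719\,i$. The values in Table~\ref{tab2} and Eq.~(\ref{Kbar}) give Eq.~(\ref{num}).

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
&$\sigma_0$&$\sigma_1$&$\sigma_{3/2}$&$\sigma_2$&$\sigma_3$&$\sigma_1'$&$\sigma_2'$\\ \hline
Re&$0.40167$&$-0.43882$&$-0.50600$&$-0.50743$&$-0.44540$&$0.24535$&$-0.03283$\\
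Im&$2.43347$&$1.29650$&$0.97339$&$0.74599$&$0.46715$&$0.76895$&$0.38118$\\ \hline
\end{tabular}
\end{center}
\caption{The sums in Eq.~(\ref{Kbar}) for $m_b^2/m_c^2=10+i0$.}
\label{tab2}
\end{table}

\begin{thebibliography}{99}
\bibitem{lattice} Y. Chen {\it et al.}, Phys. Rev. D {\bf 73}, 014516 (2006).
\bibitem{mixing} H.-Y. Cheng, C.-K. Chua and K.-F. Liu, Phys. Rev. D {\bf 74}, 094005 (2006).
\bibitem{lhcb} R. Aaij {\it et al.} (LHCb Collaboration), arXiv:2608.12613.
\bibitem{dlmr} D. Delepine, J. L. Lucio M., J. A. Mendoza S. and C. A. Ram\'{\i}rez, {\it A consistent scenario for $B\to PS$ decays}, arXiv preprint (August 2008).
\bibitem{bbns} M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B {\bf 606}, 245 (2001).
\bibitem{ccy} H.-Y. Cheng, C.-K. Chua and K.-C. Yang, hep-ph/0508104; H.-Y. Cheng, C.-K. Chua, K.-C. Yang and Z.-Q. Zhang, arXiv:1303.4403; L. Chen, M. Zhao, Y. Zhang and Q. Chang, arXiv:2112.00915.
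\bibitem{wsl} W. Wang, Y.-L. Shen and C.-D. L\"u, arXiv:0908.2216.
\bibitem{models} P. Minkowski and W. Ochs, hep-ph/0404194; C.-H. Chen and T.-C. Yuan, Phys. Lett. B {\bf 650}, 379 (2007).
\bibitem{bn} M. Beneke and M. Neubert, Nucl. Phys. B {\bf 651}, 225 (2003), hep-ph/0210085.
\bibitem{bj} M. Beneke and S. J\"ager, Nucl. Phys. B {\bf 768}, 51 (2007), hep-ph/0610322.
\bibitem{qed} W. Becker and H. Mitter, J. Phys. A {\bf 8}, 1638 (1975); V. N. Baier, A. I. Milstein and V. M. Strakhovenko, Sov. Phys. JETP {\bf 42}, 961 (1976).
\bibitem{adamo} T. Adamo and A. Ilderton, arXiv:1903.01491.
\bibitem{simma} H. Simma and D. Wyler, Nucl. Phys. B {\bf 344}, 283 (1990).
\bibitem{noritzsch} J. D. Noritzsch, hep-ph/0312137.
\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{lb} G. P. Lepage and S. J. Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).
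\bibitem{dvcs} X. Ji and J. Osborne, hep-ph/9707254; A. Freund and M. McDermott, hep-ph/0106319.
\end{thebibliography}

\end{document}
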